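\documentclass[final]{siamltex}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\def\PP{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\re{\operatorname{Re}}
\def\spn{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Chebyshev Methods without Spurious Eigenvalues for Enclosed Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Chebyshev discretizations of the Navier-Stokes equations, linearized about an arbitrary smooth flow in a square or a cube with no-slip walls, are shown to have no spurious eigenvalues. In every right half-plane the discrete eigenvalues converge to the exact ones with the correct multiplicities. The two methods are collocation on staggered grids and the modified tau method, in a form that extends to three dimensions. The proof uses a hidden inner product which admits summation by parts and is equivalent to the kinetic energy up to logarithmic factors. It also shows that a class of modified Gegenbauer tau methods has real and negative Stokes eigenvalues in every dimension and at every degree. The Chebyshev Galerkin Stokes eigenvalues in a square are shown to have negative real parts.
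\end{abstract}

\section{Introduction}

The linear stability of a steady incompressible flow $U(x)$ in the box $\Omega=(-1,1)^d$, $d=2$ or $3$, is governed by the eigenvalue problem
\begin{equation}\label{NS}
\begin{aligned}
\lambda u+\CC u+\nabla p=\Delta u,\quad \dv u=0\quad&\mbox{in }\Omega,\\
u=0\quad&\mbox{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\CC u=U\cdot\nabla u+u\cdot\nabla U$. Time is in viscous units, so the Reynolds number is contained in $U$. Every right half-plane contains finitely many eigenvalues, and in the Stokes case $U=0$ they are all real and negative. A Chebyshev discretization need not respect this. It can have eigenvalues with large positive real parts at every resolution, and it then reports a stable flow as unstable.

Gottlieb and Orszag \cite{GO} isolated these \emph{spurious} eigenvalues in the model problem
\begin{equation}\label{model}
D^4u=\lambda D^2u,\qquad u(\pm1)=Du(\pm1)=0,
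\end{equation}
with $D=d/dx$. They removed them by a \emph{modified tau} method, in which the stream function and the vorticity are expanded to the same degree. That idea was developed in \cite{GTD,MMB}. Dawkins, Dunbar and Douglass \cite{DDD} proved that the tau method with weight $(1-x^2)^{\gamma-1/2}$ gives a positive eigenvalue for (\ref{model}) when $\gamma<1/2$. Charalambides and Waleffe \cite{CW}, building on \cite{CCW,CW2}, proved that the eigenvalues are real and negative when $1/2<\gamma\le7/2$. They deduced the same for the Galerkin and modified tau methods when $-1/2<\gamma\le3/2$. Their motivation was a three-dimensional computation in which the Chebyshev tau method produced 273 spurious unstable modes, but their theorem concerns (\ref{model}) only. The recent analysis of Burns, Fontana, Lecoanet and Vasil \cite{BFLV} is also for constant coefficients in one dimension.

All of these proofs work with a characteristic polynomial or determinant in one variable. No such reduction is available when there are walls in several directions, or when $U$ is a general flow. The alternative is an energy estimate. For Legendre Galerkin methods this is classical, but the Chebyshev weight destroys the symmetry of the Laplacian, and the gradient is no longer adjoint to the divergence. Weighted estimates have given a convergence theory for \emph{steady} problems, in the work of Maday and M\'etivet \cite{MM}, Bernardi, Canuto and Maday \cite{BCM} and Shen \cite{Shen}; see also \cite{BCMM}. Those estimates do not exclude unstable eigenvalues that grow with the resolution. The spectra of Chebyshev Stokes solvers in a cavity have been examined numerically \cite{LL}, and tau terms at corners are studied in \cite{BFJV}. We know of no proof that a Chebyshev method for (\ref{NS}) with walls in two or three directions is free of spurious eigenvalues, even for $U=0$.

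We give such a proof for two methods, defined in section \ref{methods}. One is collocation on the staggered grids of Bernardi and Maday \cite{BM}, with Chebyshev nodes. The other is a primitive variable form of the modified tau method, which makes sense in any dimension. In section \ref{hidden} we attach to a tau polynomial an inner product in which the tau term is invisible and integration by parts is exact. It follows in section \ref{stokes} that the modified tau Stokes operator is self-adjoint and negative, in every dimension and at every degree, on the whole range $-1/2<\gamma\le3/2$ of \cite{CW}. In section \ref{energy} we prove that in the Chebyshev case the new norm is equivalent to the \emph{unweighted} $L^2$ norm up to a factor $\log N$, where $N$ is the degree. This leads in section \ref{navier} to the main result, theorem \ref{main}. For any base flow of class $C^{1,\alpha}$, at any Reynolds number, the discrete eigenvalues in each right half-plane converge to the exact ones with the correct multiplicities, and there are no others. Section \ref{square} identifies our tau method with the classical one for the Stokes problem in a square, and treats the Chebyshev Galerkin method there.

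The inner product is Hermite's Bezoutian form, whose role as a Lyapunov function is classical \cite{Parks}. Summation by parts norms for polynomial methods appear in \cite{CG}, and modifications of the $L^2$ norm that preserve integration by parts are used for flux reconstruction in \cite{VFWJ}. What we add is their use for the Stokes system and their comparison with the kinetic energy. We do not settle the Chebyshev Galerkin method in the cube, or collocation on a single grid.

\section{Tau and collocation methods}
\label{methods}

Let $\PP_n$ be the complex polynomials of degree at most $n$ in one variable, and $\PP_n^0$ those that vanish at $\pm1$. We write $G_n^{(\gamma)}$ for the Gegenbauer polynomials, orthogonal with weight $(1-x^2)^{\gamma-1/2}$, and recall that $DG_n^{(\gamma)}$ is a multiple of $G_{n-1}^{(\gamma+1)}$. The cases $\gamma=0$, $1/2$ and $1$ are the polynomials $T_n$, $P_n$ and $U_n$. The notation $(\cdot,\cdot)$, $\|\cdot\|$ always refers to the unweighted $L^2$ space, and $*$ denotes complex conjugation. Let $N\ge4$.

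In both methods $u$ and $p$ are polynomials, $u=0$ on $\partial\Omega$, and each component of the residual is annihilated by a projection,
\begin{equation}\label{res}
\Pi_i\,(\lambda u+\CC u+\nabla p-\Delta u)_i=0,\qquad i=1,\dots,d .
\end{equation}

\begin{definition}
In the modified Gegenbauer tau method, $u_i$ has degree at most $N$ in $x_i$ and $N-1$ in the other variables, $p$ has degree at most $N-1$ in each variable, and $\dv u=0$ identically. The projection $\Pi_i$ truncates the $G^{(\gamma)}$ series in $x_i$ after degree $N-2$, and the $G^{(\gamma+1)}$ series in each other variable after degree $N-3$.
\end{definition}

For $\gamma=0$ and $d=3$, this means that $u_1$ is expanded in $T_j(x_1)U_k(x_2)U_l(x_3)$, and similarly for $u_2$, $u_3$. In each direction the last two equations are replaced by the boundary conditions.

\begin{definition}
In the staggered Chebyshev collocation method, $u_i$ has degree at most $N$ in $x_i$ and $N+1$ in the other variables, $p$ has degree at most $N-1$ in each variable, and $\dv u=0$ at the points whose coordinates are all zeros of $T_N$. The projection $\Pi_i$ is interpolation at the points where $DT_N(x_i)=0$ and $T_N(x_j)=0$ for all $j\ne i$.
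\end{definition}

A discrete eigenvalue is a value of $\lambda$ for which there is a solution with $u\neq0$. The pressure need not be unique. It is eliminated in lemma \ref{weak}, and multiplicities refer to the resulting problem for $u$.

\section{A hidden inner product}
\label{hidden}

\subsection{One tau polynomial}

\begin{definition}
A real polynomial $H$ of degree $h\ge1$, either even or odd, is admissible if all zeros of $p_H(z)=\sum_{k=0}^hz^kD^kH(1)$ have negative real parts.
\end{definition}

In particular $H(1)\ne0$. We use the following result of Csordas, Charalambides and Waleffe \cite[Theorem 1]{CCW}, in the form quoted in \cite[\S5.2]{CW}.

\begin{theorem}\label{ccw}
$G_h^{(\gamma)}$ is admissible for $-1/2<\gamma\le3/2$.
\end{theorem}

Admissibility is the stability of the tau method for advection. Given $f\in\PP_h$, let $u(\cdot,t)\in\PP_h$ solve
\begin{equation}\label{adv}
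u_t=u_x+\tau(t)H,\qquad u(1,t)=0,\qquad u(\cdot,0)=f-f(1)H/H(1).
\end{equation}
On polynomials, $s-D$ has the inverse $R_s=\sum_{k\ge0}s^{-k-1}D^k$ for $s\neq0$. Put
\[
E_H(s)=s\,(R_sH)(1)=p_H(1/s).
\]
A mode $e^{st}u(x)$ of (\ref{adv}) has $s\ne0$, with $u$ proportional to $R_sH$ and $E_H(s)=0$. So all solutions decay exponentially when $H$ is admissible.

\begin{lemma}\label{form}
Let $H$ be admissible. There is exactly one Hermitian form on $\PP_h$ such that
\begin{equation}\label{sbp1}
\ip Hf_H=0,\qquad \ip{Df}g_H+\ip f{Dg}_H=\big[fg^*\big]_{-1}^1
\end{equation}
for all $f,g$. It is real on real polynomials, makes even and odd polynomials orthogonal, and is positive definite on $\PP_{h-1}$. It equals $(f,g)$ when $\deg f+\deg g<h$. With $u$ as in (\ref{adv}),
\begin{equation}\label{outflow}
\|f\|_H^2:=\ip ff_H=\int_0^\infty|u(-1,t)|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Define the form on the basis $e_j=D^jH$, $0\le j\le h$, by
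\[
\sum_{j,k}\ip{e_j}{e_k}_H\,z^j\zeta^k=\frac{z\zeta}{z+\zeta}\,\big[p_H(z)p_H(\zeta)-p_H(-z)p_H(-\zeta)\big].
\]
The right side is a real symmetric polynomial of degree at most $h$ in each variable. It is divisible by $z\zeta$, so $H$ is in the kernel. It is unchanged when both variables change sign, so the two parities are orthogonal. Multiplication by $1/z+1/\zeta$ gives
\[
\ip{e_{j+1}}{e_k}_H+\ip{e_j}{e_{k+1}}_H=\big(1-(-1)^{j+k}\big)e_j(1)e_k(1)=[e_je_k]_{-1}^1 ,
\]
which proves (\ref{sbp1}).

For any form satisfying (\ref{sbp1}), the solution of (\ref{adv}) obeys $\frac d{dt}\ip uu_H=-|u(-1,t)|^2$. This gives (\ref{outflow}) and uniqueness. The states with $u(-1,t)\equiv0$ form an invariant subspace. If it were nontrivial it would contain a mode $R_sH$ vanishing at both ends. By parity this requires $E_H(s)=E_H(-s)=0$, which admissibility forbids. Hence the kernel of the form is spanned by $H$.

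Finally, the difference $\beta(f,g)=\ip fg_H-(f,g)$ satisfies
\begin{equation}\label{beta}
\beta(Df,g)=-\beta(f,Dg).
\end{equation}
If $\deg g=k$ and $\deg f+k<h$, then $f=D^{k+1}F$ with $F\in\PP_h$, and so $\beta(f,g)=0$.
\end{proof}

For the Legendre polynomial $H=P_h$, uniqueness shows that the form is $(f,g)$ on $\PP_{h-1}$. In general the tau scheme (\ref{adv}) does not conserve $\|u\|^2$, and (\ref{outflow}) is the quantity that takes its place.

\subsection{Two tau polynomials and tensor products}

Let $H_0,H_1$ be admissible, of degrees $n-1$ and $n$. They have opposite parities. We define two forms, in each of which even and odd polynomials are orthogonal.

The form $\ip\cdot\cdot_+$ on $\PP_n$ is $\ip\cdot\cdot_{H_k}$ on polynomials with the parity of $H_k$. The form $\ip\cdot\cdot_-$ on $\PP_{n-1}$ is $\ip\cdot\cdot_{H_k}$ on polynomials with the parity of $DH_k$. By lemma \ref{form}, the first is semidefinite with kernel $\spn(H_0,H_1)$, the second is definite, and
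\begin{equation}\label{sbp}
\ip{Df}g_-+\ip f{Dg}_+=\big[fg^*\big]_{-1}^1,\qquad f\in\PP_n,\ g\in\PP_{n-1}.
\end{equation}
Moreover,
\begin{equation}\label{ann}
\begin{aligned}
\ip fv_+=0\quad\forall v\in\PP_n^0\quad&\Longleftrightarrow\quad f\in\spn(H_0,H_1),\\
\ip fv_-=0\quad\forall v\in\PP_{n-1}^0\quad&\Longleftrightarrow\quad f\in\spn(DH_0,DH_1).
\end{aligned}
\end{equation}
The first line holds because $\PP_n=\PP_n^0\oplus\spn(H_0,H_1)$. The second follows from (\ref{sbp}) and a count of dimensions.

We say that a polynomial has \emph{type} $+$ or $-$ when it is regarded as an element of the first or the second space. Differentiation reverses the type. A polynomial in $d$ variables is given a type in each variable, and $\ip\cdot\cdot$ denotes the corresponding tensor product of forms, summed over components for vectors and matrices.

For $f$ of type $+$, let $\bar f$ be the element of $\PP_{n-2}$ with $f-\bar f\in\spn(H_0,H_1)$. For type $-$, let $\bar f=f$. In several variables the bar is applied in each variable. Then $\ip ff=0$ if and only if $\bar f=0$. The bar is injective on polynomials that vanish on $\partial\Omega$, being a tensor product of injective maps.

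\section{Stokes eigenvalues}
\label{stokes}

The two methods fit this framework with opposite assignments of types:
\begin{center}
\begin{tabular}{lccccc}
 & $n$ & $H_0,\ H_1$ & $u_i$ in $x_i$ & $u_i$ in $x_j$, $j\neq i$ & $p$, $\dv u$\\ \hline
modified tau & $N$ & $G_{N-1}^{(\gamma)},\ G_N^{(\gamma)}$ & $+$ & $-$ & $-$\\
collocation & $N+1$ & $T_N,\ xT_N$ & $-$ & $+$ & $+$
\end{tabular}
\end{center}
For the tau method we assume $-1/2<\gamma\le3/2$. For collocation we assume that $N$ is large, so that $xT_N$ is admissible by lemma \ref{bessel} below.

Let $V_N$ be the space of discrete velocities vanishing on $\partial\Omega$. In both methods the divergence condition says that $u$ belongs to
\[
X_N=\{u\in V_N:\ \overline{\dv u}=0\}.
\]
On $V_N$ we have the two norms $|u|_0=\ip uu^{1/2}$ and $|u|_1=\ip{\nabla u}{\nabla u}^{1/2}$. The second is a norm because $\overline{\partial_ju_i}=0$ makes $\bar u_i$ independent of $x_j$, and the boundary conditions then give $u_i=0$ (see (\ref{uj}) below).

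\begin{lemma}\label{weak}
A velocity $u\in X_N$ satisfies (\ref{res}) for some discrete pressure if and only if
\begin{equation}\label{var}
t_\lambda(u,v):=a(u,v)+\lambda b(u,v)+c(u,v)=0\qquad\forall v\in X_N,
\end{equation}
where $c(u,v)=\sum_i\ip{\Pi_i(\CC u)_i}{v_i}$ and
\begin{equation}\label{ab}
\begin{aligned}
a(u,v)&=\ip{\nabla u}{\nabla v}+\sum_{i\ne j}\ip{K_i\partial_ju_i}{\partial_jv_i},\\
b(u,v)&=\ip uv+\sum_i\ip{K_iu_i}{v_i}.
\end{aligned}
\end{equation}
For the tau method $K_i=0$. For collocation, $K_i$ acts in $x_i$ by $Kf=N^{-1}\hat f_NT_N$, where $\hat f_k$ is the $k$th Chebyshev coefficient.
\end{lemma}

\begin{proof}
The range of $\Pi_i$ is a tensor product of spaces $\PP_{n-2}$ in the variables of type $+$ and $\PP_{n-3}$ in those of type $-$. By (\ref{ann}) these are paired nondegenerately with $\PP_n^0$ and $\PP_{n-1}^0$. So (\ref{res}) can be tested against $v\in V_N$ without loss.

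Next, for $f$ of the same type as $u_i$,
\begin{equation}\label{piK}
\ip{\Pi_if}{v_i}=\ip{f+K_if}{v_i}.
\end{equation}
Indeed, each one-dimensional factor of $\Pi_i$ subtracts an element of the corresponding span in (\ref{ann}), with one exception. Interpolation at the zeros of $DT_N$ subtracts a multiple of $DH_0$ and the term $N^{-1}\hat f_N\,xDT_N$. Since $xDT_N=DH_1-T_N$, this accounts for $K_i$.

The operator $K_i$ annihilates $\partial_i^2u_i$ and $\partial_ip$ because their degree in $x_i$ is too low. So (\ref{piK}) and (\ref{sbp}) turn (\ref{res}) into
\[
t_\lambda(u,v)=\ip p{\overline{\dv v}}\qquad\forall v\in V_N .
\]
The pressure space contains every $\overline{\dv v}$ and the form is definite on it. Such a $p$ therefore exists exactly when $t_\lambda(u,\cdot)$ vanishes on $X_N$.
\end{proof}

\begin{theorem}\label{real}
Let $-1/2<\gamma\le3/2$, $d\ge2$ and $N\ge4$. The eigenvalues of the modified Gegenbauer tau approximation to the Stokes problem are real and negative, and the eigenvectors form a basis of $X_N$. The same holds in every rectangular box.
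\end{theorem}

\begin{proof}
By theorem \ref{ccw} and lemma \ref{weak}, the problem is $\ip{\nabla u}{\nabla v}=-\lambda\ip uv$ on $X_N$. Both forms are Hermitian and positive definite. Changing the sides of the box only multiplies each $\partial_j$ by a positive constant.
\end{proof}

\section{Comparison with the kinetic energy}
\label{energy}

The convective term can be controlled only if the hidden norm is related to a physical one. From now on we take $\gamma=0$ and $N$ large. Constants $C,c>0$ are independent of $N$.

We recall one result from harmonic analysis. For a weight $W$ on $\mathbb R$, let $[W]_{A_2}$ be the supremum over intervals of the product of the means of $W$ and $1/W$. Petermichl \cite{Pet} proved that the Hilbert transform has norm at most $C[W]_{A_2}$ on $L^2(W\,d\xi)$. We denote the norm of that space by $\|\cdot\|_W$. Put
\[
F_H(s)=s\int_{-1}^1e^{-sx}H(x)\,dx .
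\]

\begin{lemma}\label{bessel}
Let $H=T_N$ or $H=xT_N$, of degree $h$, with $N$ large. Then $H$ is admissible. There are weights with $[W]_{A_2}\le C\log N$ and $[W_0]_{A_2}\le C$ such that, at $s=i\xi\neq0$,
\begin{equation}\label{weights}
|F_H|^2\le CW,\quad W\le C|E_H|^2,\quad W_0\le C|E_{P_h}|^2,\quad \frac W{|E_H|^2}\le C\frac{W_0}{|E_{P_h}|^2}.
\end{equation}
\end{lemma}

The proof is a computation with Bessel functions and is deferred to appendix \ref{appA}.

\begin{theorem}\label{equiv}
For $H=T_N$ or $H=xT_N$, with $N$ large, and all $f\in\PP_{h-1}$,
\[
\frac c{\log N}\,\|f\|\le\|f\|_H\le C\|f\| .
\]
\end{theorem}

\begin{proof}
It suffices to take $f$ real, with $f(-x)=\epsilon_ff(x)$, $\epsilon_f=\pm1$. Define $\epsilon_H$ likewise, and put
\[
g(s)=(R_sf)(1)/E_H(s).
\]
This is a real rational function that vanishes at infinity and has all its poles in $\re s<0$. Its real and imaginary parts on the imaginary axis are therefore Hilbert transforms of each other, up to sign.

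The Laplace transform of the solution of (\ref{adv}) is $\tilde u=R_sf-g(s)\,sR_sH$. By parity,
\[
\tilde u(-1,s)=-E_H(-s)\big[\epsilon_fg(-s)+\epsilon_Hg(s)\big].
\]
Let $g^\sharp(\xi)$ be the real part of $g(i\xi)$ if $\epsilon_f=\epsilon_H$, and its imaginary part otherwise. Plancherel's theorem and (\ref{outflow}) give
\begin{equation}\label{planch}
\|f\|_H^2=\frac2\pi\int_{\mathbb R}|E_H(i\xi)|^2\,g^\sharp(\xi)^2\,d\xi .
\end{equation}
Integrating $(s-D)\tilde u=f-g\,sH$ against $e^{-sx}$ gives
\[
\int_{-1}^1e^{-sx}f\,dx=e^s\,\tilde u(-1,s)+g(s)F_H(s).
\]
By Plancherel's theorem again and the first bound in (\ref{weights}),
\begin{equation}\label{diff}
\big|\,\|f\|-\|f\|_H\big|\le C\|g\|_W .
\end{equation}

The Hilbert transform bound, (\ref{weights}) and (\ref{planch}) yield
\[
\|g\|_W\le C\log N\,\|g^\sharp\|_W\le C\log N\,\|f\|_H ,
\]
and (\ref{diff}) gives the lower bound. For the upper bound, let $g_0$ be the function $g$ formed with $P_h$ in place of $H$. The last two bounds in (\ref{weights}), and (\ref{planch}) for $P_h$, give
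\[
\|g\|_W\le C\|g_0\|_{W_0}\le C\|g_0^\sharp\|_{W_0}\le C\|f\|_{P_h}=C\|f\| .
\]
Now use (\ref{diff}) once more.
\end{proof}

Logarithmic losses will be harmless because every error term gains a power of $N$. We write $\Lambda$ for any quantity of the form $C(\log N)^C$ and $\eps$ for any quantity of the form $CN^{-c}$. Both may change from line to line, and $\Lambda\eps$ is again an $\eps$. Inequalities between Hermitian forms pass to tensor products, so for every type
\begin{equation}\label{tens}
\Lambda^{-1}\|\bar f\|\le\ip ff^{1/2}\le C\|\bar f\| .
\end{equation}
We also need the following bounds, which are proved in appendix \ref{appB}.

\begin{lemma}\label{proj}
Let $\Pi$ be a tensor product of operators, each of which is a truncation of the $T$ or $U$ series at a degree at most $N+1$, or interpolation at the zeros of $T_N$ or $DT_N$. If $f$ has degree at most $N+1$ in each variable and $\varphi$ is continuous, then $\|\Pi(\varphi f)\|\le\Lambda\|\varphi\|_\infty\|f\|$. In one variable, $|\hat f_k|\le\Lambda\|f\|$ for all $k$.
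\end{lemma}

For $f\in\PP_n$ and $k=n-1,n$ we have $\hat f_k=\widehat{(Df)}_{k-1}/(2k)$. Hence, in one variable,
\begin{equation}\label{bar}
\|f-\bar f\|\le\Lambda\min\big(\|f\|,\ N^{-1}\|Df\|\big).
\end{equation}
Lemma \ref{proj} also gives $\|Kf\|\le\Lambda N^{-1}\|f\|$. Since $K_i$ acts in a variable of type $-$, it commutes with the bar, and (\ref{ab}) becomes
\begin{equation}\label{nearsym}
|a(u,v)-\ip{\nabla u}{\nabla v}|\le\eps|u|_1|v|_1,\qquad |b(u,v)-\ip uv|\le\eps|u|_0|v|_0 .
\end{equation}

\begin{lemma}\label{cons}
Let $m=\lfloor N^{1/4}\rfloor$. If $f$ has any type and $y$ has degree at most $m$ in each variable, then $|\ip fy-(\bar f,y)|\le\eps\|\bar f\|\,\|y\|$.
\end{lemma}

\begin{proof}
In one variable, separate the parities and let $\beta$ be the form in (\ref{beta}). By (\ref{tens}) and (\ref{bar}) it has norm at most $\Lambda$ on $\PP_h$. Let $F\in\PP_h$ be a primitive of $\bar f$, and $F_0$ its Legendre truncation at degree $\lfloor N/2\rfloor$. Then $\|F-F_0\|\le CN^{-1}\|\bar f\|$, and $\beta(F_0,Dy)=0$ by lemma \ref{form}. Markov's inequality $\|Dy\|\le Cm^2\|y\|$ gives
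\[
|\beta(\bar f,y)|=|\beta(F-F_0,Dy)|\le\Lambda m^2N^{-1}\|\bar f\|\,\|y\| .
\]
In several variables, replace the factors of the form by $L^2$ products one at a time. Each difference is a tensor product of one such small form with bounded forms.
\end{proof}

\section{Navier-Stokes eigenvalues}
\label{navier}

Let $d=2$ or $3$, and let $U\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$. Constants may now depend on $U$. The plan is to split $X_N$ into fields of low degree, on which the scheme is an ordinary Galerkin method up to a small error, and a complement on which viscosity dominates.

The norm $|u|_1$ does not control all of $\nabla u$, so we use the following substitute. Let $u_i^{[j]}$ be $u_i$ with the bar applied in every variable except $x_j$. It vanishes at $x_j=\pm1$, and by (\ref{tens}) and (\ref{bar}),
\begin{equation}\label{uj}
\partial_ju_i^{[j]}=\overline{\partial_ju_i},\qquad \|u_i^{[j]}-\bar u_i\|\le\eps|u|_1 .
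\end{equation}
The first identity is purely algebraic. Poincar\'e's inequality in $x_j$ gives $\|u_i^{[j]}\|\le\Lambda|u|_1$, and so $|u|_0\le\Lambda|u|_1$.

\subsection{The convective term}

With $m$ as in lemma \ref{cons}, let $Y\subset X_N$ be the space of divergence-free polynomial fields that vanish on $\partial\Omega$ and have degree at most $m$ in each variable. By lemma \ref{form}, on $Y$ the forms $a$ and $b$ are exactly $(\nabla y,\nabla y')$ and $(y,y')$.

\begin{lemma}\label{conv}
For $u,v\in X_N$ and $y,y'\in Y$,
\begin{align}
|c(u,v)|&\le\Lambda\big(|u|_1|v|_0+|u|_0|v|_1\big)+\eps|u|_1|v|_1,\label{c1}\\
|c(y,v)|&\le\Lambda|y|_1|v|_0,\label{c2}\\
|c(y,y')-(\CC y,y')|&\le\eps|y|_1|y'|_1 .\label{c3}
\end{align}
\end{lemma}

\begin{proof}
For collocation, the bar in a variable does not change values at the zeros of $T_N$. So on the grid of $\Pi_i$ we have
\[
(\CC u)_i=\sum_j\big(U_j\,\overline{\partial_ju_i}+u_j^{[i]}\,\partial_jU_i\big).
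\]
Lemma \ref{proj} and (\ref{tens}) give $|c(u,v)|\le\Lambda|u|_1|v|_0$.

For the tau method, $u_i=u_i^{[i]}$ and $\partial_iu_i=\overline{\partial_iu_i}$. Hence
\[
\|u\|\le\Lambda|u|_0+\eps|u|_1,\qquad\|\partial_iu_i\|\le\Lambda|u|_1 .
\]
Lemma \ref{proj} then bounds all terms except $U_j\partial_ju_i$ with $j\ne i$. Write such a term as $\partial_j(U_ju_i)-u_i\partial_jU_j$. We have $\Pi_i\partial_j=\partial_j\Pi'$, where $\Pi'$ is $\Pi_i$ with its factor in $x_j$ replaced by truncation of the $T$ series after degree $N-2$. By (\ref{sbp}),
\[
|\ip{\Pi_i\partial_j(U_ju_i)}{v_i}|=|\ip{\Pi'(U_ju_i)}{\partial_jv_i}|\le\Lambda\|u\|\,|v|_1 .
\]
This proves (\ref{c1}).

Estimate (\ref{c2}) is immediate from lemma \ref{proj}, since $|y|_1=\|\nabla y\|$. For (\ref{c3}), use Jackson's theorem to approximate the coefficients $U_j$ and $\partial_jU_i$ uniformly within $\eps$ by polynomials of degree at most $N/4$. For such coefficients the two forms coincide on $Y$, by lemma \ref{form}. The remainder is bounded by lemma \ref{proj}.
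\end{proof}

\subsection{The complement of the low modes}

Let $Z$ be the orthogonal complement of $Y$ in $X_N$ for the inner product $\ip{\nabla u}{\nabla v}$. Let $V$ be the space of divergence-free fields in $H_0^1(\Omega)^d$. We use two facts.

First, since $\Omega$ is a convex polygon or polyhedron, the solution $\phi\in V$ of $-\Delta\phi+\nabla\pi=f$, with $\pi$ of mean zero, satisfies $\|\phi\|_{H^2}+\|\pi\|_{H^1}\le C\|f\|$ \cite{KO,Dauge}. Second, as shown in appendix \ref{appC},
\begin{equation}\label{approx}
\inf_{y\in Y}\|\nabla(\phi-y)\|\le\eps\|\phi\|_{H^2},\qquad\phi\in V\cap H^2(\Omega)^d .
\end{equation}

\begin{lemma}\label{high}
Every $z\in Z$ satisfies $|z|_0\le\eps|z|_1$.
\end{lemma}

\begin{proof}
Solve the Stokes problem with $f=\bar z$, and put $S_{ij}=\partial_j\phi_i-\pi\delta_{ij}$. Then
\[
\|\bar z\|^2=-\sum_{i,j}(\bar z_i,\partial_jS_{ij}).
\]
In each term replace $\bar z_i$ by $z_i^{[j]}$ and integrate by parts. By (\ref{uj}) the error is at most $\eps|z|_1\|\bar z\|$, and the result is $\sum(\overline{\partial_jz_i},S_{ij})$. The pressure drops out because $\overline{\dv z}=0$. Take $y$ from (\ref{approx}). As $\ip{\nabla z}{\nabla y}=0$, what remains is
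\[
(\overline{\nabla z},\nabla\phi)=\big(\overline{\nabla z},\nabla(\phi-y)\big)+\big[(\overline{\nabla z},\nabla y)-\ip{\nabla z}{\nabla y}\big].
\]
Both terms are at most $\eps|z|_1\|\bar z\|$, by (\ref{approx}), (\ref{tens}) and lemma \ref{cons}.
\end{proof}

\subsection{Absence of spurious eigenvalues}

By a \emph{sector} we mean a closed set $\Sigma=\{\sigma+re^{i\theta}:r\ge0,\ |\theta|\le\vartheta\}$ with $\sigma$ real and $\vartheta<\pi$. Every right half-plane is contained in a sector.

\begin{theorem}\label{main}
Let $d=2$ or $3$ and $U\in C^{1,\alpha}(\overline\Omega)$. Discretize (\ref{NS}) by the modified Chebyshev tau method or by staggered Chebyshev collocation. Let $\mathcal O$ be an open subset of a sector, bounded or not, with no eigenvalue of (\ref{NS}) on its boundary. Then, for all sufficiently large $N$, the discrete and the exact problems have the same number of eigenvalues in $\mathcal O$, counted with algebraic multiplicity.
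\end{theorem}

\begin{proof}
Let $\Sigma$ be the sector. For $\lambda\in\Sigma$ of large modulus and $A,B\ge0$ we have $|A+\lambda B|\ge c(A+|\lambda|B)$. So (\ref{nearsym}), (\ref{c1}) and Young's inequality give a number $\Lambda_0=C(\log N)^C$ such that
\begin{equation}\label{far}
|t_\lambda(u,u)|\ge c\big(|u|_1^2+|\lambda|\,|u|_0^2\big),\qquad\lambda\in\Sigma,\ |\lambda|\ge\Lambda_0 .
\end{equation}
There are thus no discrete eigenvalues in that region.

Next consider the exact form $(\nabla y,\nabla y')+\lambda(y,y')+(\CC y,y')$ on $V$. It is represented by the identity plus a compact operator. It satisfies the analogue of (\ref{far}) with $\Lambda_0$ replaced by a constant, so $\Sigma$ contains finitely many exact eigenvalues. Surround those in $\mathcal O$ by small disjoint open discs with closures in $\mathcal O$, and let $\Gamma$ be $\overline{\mathcal O}$ with the discs removed.

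Let $\mathcal T_Y(\lambda)$ represent the exact form on $Y$. By (\ref{approx}) the spaces $Y$ become dense in $V$, so the Galerkin compressions of compact operators converge in norm. Consequently, for large $N$, the inverse $\mathcal T_Y(\lambda)^{-1}$ is uniformly bounded on $\Gamma$. Also $\det\mathcal T_Y$ has as many zeros in each disc as the algebraic multiplicity of the exact eigenvalue \cite{BO}.

Finally, let $\mathcal T(\lambda)$ represent $t_\lambda$ on $X_N=Y\oplus Z$, with the norm $|\cdot|_1$, and let $|\lambda|\le\Lambda_0$. For $y,y'\in Y$ and $z,z'\in Z$ of unit norm, (\ref{nearsym}) and lemmas \ref{conv} and \ref{high} give
\begin{align*}
t_\lambda(y,y')&=(\nabla\mathcal T_Yy,\nabla y')+O(\eps),& t_\lambda(z,y')&=O(\Lambda),\\
t_\lambda(y,z')&=O(\eps),& t_\lambda(z,z')&=\ip{\nabla z}{\nabla z'}+O(\eps).
\end{align*}
In other words,
\[
\mathcal T(\lambda)=\begin{pmatrix}\mathcal T_Y(\lambda)&\mathcal B(\lambda)\\0&I\end{pmatrix}+O(\eps),\qquad\|\mathcal B(\lambda)\|\le\Lambda ,
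\]
where $\mathcal B$ is the upper right block of $\mathcal T$. On $\Gamma$ the triangular matrix has an inverse of norm at most $\Lambda$. Since $\Lambda\eps\to0$, every matrix on the segment joining it to $\mathcal T(\lambda)$ is invertible, and
\begin{equation}\label{near}
\|\mathcal T(\lambda)^{-1}\|\le\Lambda,\qquad\lambda\in\Gamma,\ |\lambda|\le\Lambda_0 .
\end{equation}
By (\ref{far}) and (\ref{near}) there is no discrete eigenvalue in $\Gamma$. By the argument principle along the same segment, $\det\mathcal T$ and $\det\mathcal T_Y$ have equally many zeros in each disc. The form $b$ is nondegenerate by (\ref{nearsym}), so these zeros are the discrete eigenvalues with their algebraic multiplicities.
\end{proof}

\begin{corollary}
If (\ref{NS}) has no eigenvalue on the imaginary axis, then for large $N$ both methods give exactly the true number of unstable eigenvalues, and these converge to the true ones.
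\end{corollary}

\begin{proof}
Take for $\mathcal O$ the right half-plane, and then small discs about the exact eigenvalues.
\end{proof}

The same estimates show that there is no spurious growth in time.

\begin{corollary}
Let $\sigma$ exceed the real part of every eigenvalue of (\ref{NS}). For large $N$, every solution $u(t)\in X_N$ of either scheme, with $\partial/\partial t$ in place of $\lambda$, satisfies
\[
\|\bar u(t)\|\le C(\log N)^Ce^{\sigma t}\,\|\bar u(0)\|,\qquad t\ge0 .
\]
\end{corollary}

\begin{proof}
Choose a sector with vertex $\sigma$ and $\vartheta>\pi/2$ that contains no exact eigenvalue. Then (\ref{far}) and (\ref{near}) hold with $\Gamma=\Sigma$. They show that the solution of $t_\lambda(u,\cdot)=b(u_0,\cdot)$ satisfies $|u|_0\le\Lambda(1+|\lambda|)^{-1}|u_0|_0$ on $\Sigma$. The contour integral for an analytic semigroup and (\ref{tens}) complete the proof.
\end{proof}

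\section{Modified tau and Galerkin methods in the square}
\label{square}

Let $d=2$ and $U=0$. Call a polynomial \emph{clamped} if it has degree at most $N$ in each variable and vanishes with its gradient on the boundary.

The classical modified tau method seeks a clamped stream function $\psi$ and a vorticity $\omega\in\PP_N\otimes\PP_N$. It requires that the Gegenbauer coefficients of $\Delta\psi-\omega$ and $\Delta\omega-\lambda\omega$ vanish up to degree $N-2$ in each variable.

\begin{theorem}
For $-1/2<\gamma\le3/2$ this method is equivalent to the modified tau method of section \ref{methods}, with $u=(\partial_2\psi,-\partial_1\psi)$. Its eigenvalues are therefore real and negative.
\end{theorem}

\begin{proof}
Give $\psi$ and $\omega$ type $+$ in both variables. The first equation says that $\kappa=\omega-\Delta\psi$ is in the kernel of the form. By (\ref{ann}), the second says that
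\[
\ip{\Delta^2\psi-\lambda\Delta\psi}\phi=-\ip{\Delta\kappa}\phi\qquad\forall\phi\in\PP_N^0\otimes\PP_N^0 .
\]
This can be solved for $\kappa$ exactly when the left side vanishes for all $\phi$ that are orthogonal to every $\Delta\kappa$. For $\kappa=H_k(x_1)q(x_2)$, (\ref{sbp}) gives
\[
\ip{\Delta\kappa}\phi=-\big\langle q,[H_k\,\partial_1\phi]_{x_1=-1}^{1}\big\rangle_+ .
\]
This vanishes for all $q$ and both $k$ if and only if $\partial_1\phi(\pm1,\cdot)=0$. The same holds in $x_2$, so the $\phi$ in question are the clamped polynomials. For these, (\ref{sbp}) shows that the left side is $\ip{\nabla u}{\nabla v}+\lambda\ip uv$, where $v=(\partial_2\phi,-\partial_1\phi)$. The map $\phi\mapsto v$ is a bijection onto $X_N$, so we obtain (\ref{var}).
\end{proof}

For (\ref{model}) the modified tau and Galerkin methods coincide \cite{MMB,CW}. In the square they need separate treatment. The Chebyshev Galerkin method of \cite{MM} seeks a clamped $\psi$ with
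\begin{equation}\label{gal}
\int_\Omega(\Delta^2\psi-\lambda\Delta\psi)\,\phi^*\,w(x_1)w(x_2)\,dx=0,\qquad w(x)=(1-x^2)^{-1/2},
\end{equation}
for all clamped $\phi$. We use a variant of a classical bound for the Ces\`aro matrix \cite{BHS}.

\begin{lemma}\label{ces}
Let $\alpha_k$ be positive and nondecreasing on a finite range of positive integers. Let $A_\alpha$ have entries $\alpha_k/(l\alpha_l)$ for $k<l$ of equal parity, $1/(2k)$ for $k=l$, and zero otherwise. Then the numerical range of $A_\alpha$ lies in the disc with diameter $[0,1]$.
\end{lemma}

\begin{proof}
Given a vector $e$, put $s_k=\sum e_l/(l\alpha_l)$, summed over $l=k,k+2,\dots$. Then $e_k=k\alpha_k(s_k-s_{k+2})$ and $(A_\alpha e)_k=\alpha_k(s_k+s_{k+2})/2$. Comparing the coefficients of each $|s_k|^2$, we find
\[
\re(A_\alpha e,e)=\frac12\sum k\alpha_k^2\big(|s_k|^2-|s_{k+2}|^2\big)\ge\frac12\sum\alpha_k^2\big(|s_k|^2+|s_{k+2}|^2\big)\ge|A_\alpha e|^2 .
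\]
For a unit vector, $z=(A_\alpha e,e)$ therefore satisfies $|z|^2\le\re z$.
\end{proof}

\begin{theorem}
For every $N\ge4$, all eigenvalues of (\ref{gal}) have negative real parts.
\end{theorem}

\begin{proof}
On clamped polynomials in one variable, define
\[
M=\int\psi\phi^*w,\qquad S=\int D\psi\,D(w\phi^*),\qquad B=\int D^2\psi\,D^2(w\phi^*).
\]
Then (\ref{gal}) is the pencil $a_w+\lambda b_w$, where
\[
a_w=B\otimes M+2S\otimes S+M\otimes B,\qquad b_w=S\otimes M+M\otimes S .
\]
For $1\le k<l$ of equal parity, the coefficients of $T_k$ in $xDT_l$ and $D^2T_l$ are $2l$ and $l(l^2-k^2)$. The coefficient of $T_l$ in $xDT_l$ is $l$.

The polynomials $\chi_l=-(1-x^2)DT_l/l^2$, $1\le l\le N-1$, form a basis of $\PP_N^0$. By Chebyshev's differential equation,
\[
D(w\chi_l)=wT_l,\qquad D\chi_l=T_l+xDT_l/l^2 .
\]
In this basis $S$ has matrix $\frac\pi2(I+2A_1)$, where $A_1$ corresponds to $\alpha_k=1$. The disc with diameter $[1,3]$ subtends the half-angle $\pi/6$ at the origin. So $|\arg S(\psi,\psi)|\le\pi/6$ by lemma \ref{ces}.

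The polynomials $\psi_l=(1-x^2)^2D^2T_l/(l^2(l^2-1))$, $2\le l\le N-2$, form a basis of the clamped polynomials, and
\[
D^2(w\psi_l)=wT_l,\qquad D^2\psi_l=T_l+\frac{2xDT_l}{l^2}-\frac{D^2T_l}{l^2(l^2-1)} .
\]
In this basis $B$ has matrix $\frac\pi2(I+3A_1+A_\alpha)$ with $\alpha_k=k^2-1$. The disc with diameter $[1,5]$ gives $|\arg B(\psi,\psi)|\le\arcsin(2/3)<\pi/3$.

The form $M$ is Hermitian and positive. Each of $S$ and $B$ has a positive definite Hermitian part, so it can be diagonalized by a congruence. Hence the bounds on the arguments add in tensor products. For $\psi\neq0$ we get $|\arg a_w(\psi,\psi)|<\pi/3$ and $|\arg b_w(\psi,\psi)|\le\pi/6$, and both values are nonzero. So $-\lambda=a_w(\psi,\psi)/b_w(\psi,\psi)$ has a positive real part.
\end{proof}

The angles in this argument add up to $\pi/2$ in two dimensions. They would exceed it in three, which is why the hidden inner product is needed there.

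\appendix

\section{Proof of lemma \ref{bessel}}
\label{appA}

By symmetry we take $\xi>0$. We write $A\asymp B$ when $cB\le A\le CB$. Let $\HH_\nu$ be the Hankel function of the first kind, and put
\[
\delta_\nu=|\xi^2-\nu^2|^{1/2}+\nu^{2/3},\qquad\Phi_\nu=\int_{\min(\xi,\nu)}^\nu\sqrt{\nu^2-t^2}\,\frac{dt}t .
\]
Olver's uniform expansions in Airy functions \cite[Chap.\ 11, \S10]{Olver}, \cite[\S10.20]{DLMF} give, for large $\nu$ and all arguments $\xi>0$,
\begin{equation}\label{olver}
|\HH_\nu|^2\asymp\frac{e^{2\Phi_\nu}}{\delta_\nu},\quad|\HH_\nu'|^2\asymp\frac{\delta_\nu e^{2\Phi_\nu}}{\xi^2},\quad J_\nu^2\le\frac C{\delta_\nu},\quad J_\nu'^2\le\frac{C\delta_\nu e^{-2\Phi_\nu}}{\xi^2}.
\end{equation}
Put $q=N+\xi$ and $\delta=\delta_N$. For $|\nu-N|\le2$ we have $\delta_\nu\asymp\delta$. Also $\partial_\nu\Phi_\nu=\operatorname{arccosh}\max(1,\nu/\xi)$, so
\begin{equation}\label{shift}
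e^{\Phi_\nu}\asymp e^{\Phi_N}(q/\xi)^{\nu-N}.
\end{equation}
The weights are
\[
W_0=\frac q\delta,\qquad W=1+\frac{N^2}\delta\ \mbox{ for }H=T_N,\qquad W=1+\frac{N^2\delta}{q^2}\ \mbox{ for }H=xT_N .
\]
We shall prove that
\begin{equation}\label{goal}
|E_{P_h}|^2\asymp e^{2\Phi_h}W_0,\qquad|E_H|^2\ge c\,e^{2\Phi_h}W,\qquad|F_H|^2\le CW .
\end{equation}
These imply (\ref{weights}), since $\Phi_h\ge0$.

\emph{Legendre polynomials.} Here $E_{P_h}(s)=\sqrt{2s/\pi}\,e^sK_{h+1/2}(s)$, and $|K_\nu(i\xi)|=\frac\pi2|\HH_\nu(\xi)|$. The first relation in (\ref{goal}) follows from (\ref{olver}) and (\ref{shift}).

\emph{Chebyshev polynomials.} For $\re s>0$ we have $E_H(s)=H(1)+\int_1^\infty e^{-s(x-1)}DH\,dx$. The substitution $x=\cosh t$ gives
\begin{equation}\label{EK}
E_{T_l}(s)=le^sK_l(s)+r_l(s),\qquad r_l(s)=1-l\int_0^\infty e^{-s(\cosh t-1)-lt}\,dt .
\end{equation}
Thus $|r_l|\le2$, and by continuity this remains true on the imaginary axis. Integration by parts gives $F_H(s)=(-1)^he^sE_H(-s)-e^{-s}E_H(s)$. Hence
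\[
|F_{T_l}(i\xi)-\pi l(-i)^{l-1}J_l(\xi)|\le4 .
\]
Since $2xT_N=T_{N+1}+T_{N-1}$ and $J_{N-1}-J_{N+1}=2J_N'$, we obtain
\[
|F_{T_N}|\le\pi N|J_N|+C,\qquad|F_{xT_N}|\le\pi N|J_N'|+C .
\]
By (\ref{olver}) and (\ref{shift}) with $\nu=N-1$ we have $J_N'^2\le C\delta/q^2$. The third relation in (\ref{goal}) follows in both cases.

For the lower bound, consider $H=T_N$ and $H=Q_\mu:=T_{N+1}+\mu T_{N-1}$ with $0\le\mu\le1$. Let $L$ be the modulus of the Bessel part of $E_H(i\xi)$ given by (\ref{EK}). In the first case $L=\frac\pi2N|\HH_N|$. In the second, the recurrences $\HH_{N\pm1}=(N/\xi)\HH_N\mp\HH_N'$ give
\[
L=\frac\pi2\Big|\big(N+1-\mu(N-1)\big)\frac N\xi\HH_N-\big(N+1+\mu(N-1)\big)\HH_N'\Big|\ge\frac\pi2N|\HH_N'| .
\]
The inequality holds because $|\HH_N|$ is decreasing \cite[\S13.74]{Watson}, so that $\re(\HH_N'\HH_N^*)\le0$.

In both cases $L^2\ge c\min(N^{2/3},N^2/\xi)$ by (\ref{olver}). If $L\ge8$, then $|E_H|\ge L/2$. If $L<8$ and $N$ is large, then $X=N^2/\xi$ lies in a fixed bounded interval. Now
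\[
D^kT_l(1)=\prod_{j<k}\frac{l^2-j^2}{2j+1}.
\]
By dominated convergence, $E_{T_l}(i\xi)-\mathcal E(X)\to0$ uniformly for such $X$ and $|l-N|\le1$, where
\[
\mathcal E(X)=\sum_{k\ge0}\frac{(-iX)^k}{(2k-1)!!}=e^{-iX/2}\Big[1+\frac12\int_0^1\big(1-e^{iXt/2}\big)t^{-3/2}\,dt\Big].
\]
The second equality is Kummer's transformation of ${}_1F_1(1;\frac12;-iX/2)$. The bracket has real part at least $1$. We conclude that, for large $N$,
\begin{equation}\label{low}
|E_H(i\xi)|\ge c(1+L)\qquad\mbox{for all }\xi>0 .
\end{equation}
With (\ref{olver}) and (\ref{shift}) this gives the second relation in (\ref{goal}). Here we use that $\Phi_h=0$ for $\xi\ge h$, while the constant term of $W$ is dominated by the other term for $\xi\le h$.

\emph{Admissibility.} The polynomial $p_{Q_\mu}$ has degree $N+1$ for every $\mu$, and $p_{Q_\mu}(0)=1+\mu$. By (\ref{low}) it has no zero on the imaginary axis. Since $Q_0=T_{N+1}$ is admissible by theorem \ref{ccw}, so is $Q_1=2xT_N$.

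\emph{The $A_2$ constants.} On the whole line,
\[
W_0\asymp1+\sum_\pm N^{1/2}\big(|\xi\pm N|+N^{1/3}\big)^{-1/2}.
\]
The mean of each term over an interval is at most $C$ times its minimum there. So $[W_0]_{A_2}\le C$.

Let $W_1=1+N^2/(N+|\xi|)$. On an interval where $\max|\xi|=R$, its mean is at most $1+CN^2R^{-1}\log(1+R/N)$. This is at most $C\log N$ times its minimum, so $[W_1]_{A_2}\le C\log N$.

Now $W\asymp NW_0$ or $W\asymp N/W_0$ for $|\xi|\le4N$, and $W\asymp W_1$ for $|\xi|\ge2N$. This settles intervals contained in either region. Any other interval $I$ contains $[2N,4N]$ or its reflection. Since $\int_{|\xi|\le2N}W^{\pm1}\le CN^{1\pm1}$, we then have $\int_IW^{\pm1}\le C\int_IW_1^{\pm1}$. Hence $[W]_{A_2}\le C\log N$.

\section{Proof of lemma \ref{proj}}
\label{appB}

Put $x=\cos\theta$, and let
\[
\rho(\theta)=\sin\theta+1/N,\qquad k(\theta,\theta')=\big(|\theta-\theta'|+1/N\big)^{-1}.
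\]
Let $\mu$ and $\mu'$ each denote either Lebesgue measure on $[0,\pi]$, or the measure with mass $1/N$ at the zeros of $T_N$, or at those of $DT_N$.

Each one-dimensional operator in the lemma is an integral operator with respect to one of these measures. For the $T$ series and the zeros of $T_N$, the kernel is a Dirichlet kernel in cosines and is bounded by $Ck$. In the other two cases it is a constant times $\mathcal D\,\sin\theta'/\sin\theta$, where $\mathcal D=\sum_j\sin j\theta\sin j\theta'$. We have $|\mathcal D|\le Ck$ and $|\partial_\theta\mathcal D|\le CNk$, and $\mathcal D=0$ at $\theta=0,\pi$. So this kernel is bounded by $Ck\,\rho(\theta')/\rho(\theta)$.

To bound the operator from $L^2(\rho\mu)$ to $L^2(\rho\mu')$, we must therefore bound the kernel $k\,(\rho(\theta)/\rho(\theta'))^{\pm1/2}$ from $L^2(\mu)$ to $L^2(\mu')$. As $|\rho(\theta)-\rho(\theta')|\le1/k$, this kernel is at most
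\[
k+k^{1/2}\big(\rho(\theta)^{-1/2}+\rho(\theta')^{-1/2}\big).
\]
The integrals of $k$ and $1/\rho$ against each of the measures are $O(\log N)$. Thus the first term has norm $O(\log N)$ by Schur's test, and the second has Hilbert-Schmidt norm $O(\log N)$.

For $f\in\PP_{N+1}$ we have $\int|f|^2\rho\,d\theta\le C\|f\|^2$. Indeed, $\rho\le2\sin\theta$ outside a set of $\rho\,d\theta$-measure $O(N^{-2})$, and $\|f\|_\infty\le CN\|f\|$. Since $f$ equals its truncation at degree $N+1$, the previous paragraph gives $\|f\|_{L^2(\rho\mu)}\le\Lambda\|f\|$ for each $\mu$. These bounds pass to tensor products. For the product measure $\nu$ that corresponds to $\Pi$,
\[
\|\Pi(\varphi f)\|\le\Lambda\|\varphi f\|_{L^2(\nu)}\le\Lambda\|\varphi\|_\infty\|f\| .
\]
Finally, in one variable, $|\hat f_k|^2\le C\int\rho^{-1}d\theta\int|f|^2\rho\,d\theta\le C\log N\,\|f\|^2$.

\section{Divergence-free polynomials}
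\label{appC}

Sharper approximation results for divergence-free fields are given by Sacchi Landriani and Vandeven \cite{SV}. Any positive rate suffices in (\ref{approx}), and one can be obtained directly.

Extend $\phi$ by zero, form $\phi(x/(1-2\eta))$, and mollify at scale $\eta$. The result $\phi^\eta$ is smooth, divergence-free and compactly supported in $\Omega$, with $\|\phi^\eta\|_{H^k}\le C\eta^{-k}\|\phi\|$. Since $\nabla\phi\in H^1(\Omega)$, its norm on a boundary strip of width $O(\eta)$ is $O(\eta^{1/2})\|\phi\|_{H^2}$. Away from that strip, displacements of size $O(\eta)$ change it by $O(\eta)\|\phi\|_{H^2}$. Hence
\[
\|\nabla(\phi-\phi^\eta)\|\le C\eta^{1/2}\|\phi\|_{H^2}.
\]

Let $\mathcal P$ be Legendre truncation at degree $m-2$. For $f\in C_c^\infty(-1,1)$ put
\[
I_1f=\int_{-1}^x\mathcal PDf,\qquad I_2f=\int_{-1}^xI_1Df .
\]
Since $\mathcal P$ preserves the moments of order $0$ and $1$, both polynomials lie in $\PP_m^0$. Also $DI_2=I_1D$ and $\|f-I_kf\|_{H^1}\le Cm^{-1}\|f\|_{H^3}$.

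Define $y_i$ by applying $I_2$ in $x_i$, and $I_1$ in the other variables, to $\phi_i^\eta$. Then $\dv y=(I_1\otimes\dots\otimes I_1)\dv\phi^\eta=0$, so $y\in Y$. Moreover,
\[
\|\nabla(\phi^\eta-y)\|\le Cm^{-1}\|\phi^\eta\|_{H^{3d}}\le Cm^{-1}\eta^{-3d}\|\phi\| .
\]
The choice $\eta=m^{-1/(3d+1)}$ proves (\ref{approx}).

\end{document}
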